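# Word-length spectral triples depend on the generating set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a group with rapid decay whose word-length spectral triple is a compact quantum metric space for one finite generating set and not for another. We show that finiteness of the diameter of the state space also depends on the generating set, already for the lamplighter group. Finally, we show that the lamplighter group, the groups BS(1,q) and the lattices in Sol do not give compact quantum metric spaces for any finite generating set. This answers a question of Rieffel and several questions of Klisse.

## 1. Introduction

Let Γ be a group with finite generating set S and word length ℓ. Let λ be the left regular representation and let D be multiplication by ℓ on ℓ²(Γ). For finitely supported f put L(f) = ‖[D,λ(f)]‖. The matrix entry of this commutator at (gx,x) is f(g)(ℓ(gx) − ℓ(x)). Connes' metric [Co] on the states of C\*_r(Γ) is

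$$\rho(\varphi,\psi)=\sup\{|\varphi(\lambda(f))-\psi(\lambda(f))| : L(f)\le 1\}.$$

Write diam(Γ,S) for its diameter. Call (Γ,S) **metric** if ρ induces the weak\* topology, that is, if L defines a compact quantum metric space in Rieffel's sense.

**Previous results.** Every finite generating set is metric for ℤ^d (Rieffel [Ri]), for hyperbolic groups (Ozawa–Rieffel [OR]) and for groups of polynomial growth (Christ–Rieffel [CR]). Austad and Kyed [AK] showed that the property passes to products with finite, abelian or infinite dihedral groups, for the sum of the word lengths. The first counterexamples, and the only ones I know of, are due to Klisse [Kl]: for d ≥ 2, no finite generating set of (ℤ/2) ≀ 𝔽_d is metric. These groups are not amenable, are not finitely presented, and do not have rapid decay.

Klisse [Kl] lists the following open questions.

1. Is being metric independent of the generating set?
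2. Is finite diameter independent of the generating set? This goes back to Rieffel [Ri].
3. Is there an amenable counterexample?
4. Is there a counterexample with rapid decay?
5. Is (ℤ/2) ≀ H a counterexample, for all generating sets, whenever H is non-elementary hyperbolic?

We answer all five. Recall that *rapid decay* means that ‖λ(f)‖/‖f‖₂ is bounded by a polynomial in R for f supported in the ball of radius R.

**Theorem A.** *There is a group Γ with rapid decay, generated by S = {a,b,c,z}, such that (Γ,S) is not metric, while (Γ,S′) is metric for S′ = {a,b,c,c⁻¹z}.*

**Theorem B.** *Let Γ = (ℤ/2) ≀ ℤ, with lamp generator a and shift t. Then diam(Γ,{a,t}) ≤ 2π and diam(Γ,{at,t}) = ∞.*

**Theorem C.** *No finite generating set of the following groups is metric:*

1. *finitely generated groups A ⋊ ℤ, where A is abelian and not finitely generated;*
2. *ℤ^d ⋊_B ℤ, where d ≥ 2 and B ∈ GL_d(ℤ) has no eigenvalue of modulus one;*
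3. *(ℤ/2) ≀ H, where H is finitely generated and its balls of radius r have at least cr² elements for some c > 0.*

Part 1 includes (ℤ/2) ≀ ℤ and BS(1,q) for q ≥ 2. Part 2 gives polycyclic examples, including fundamental groups of closed 3-manifolds. So the Christ–Rieffel theorem does not extend from nilpotent to polycyclic groups.

**Method.** The upper bound in Theorem B uses the key idea of Austad, Kaad and Kyed [AKK]. Slice maps of the dual coaction contract L, so for an amenable group the error of a Berezin transform is controlled by the distance from one state to the counit. It therefore suffices to study ρ at the counit. We bound the distance from the counit to the trace by rotating a Følner vector. We bound distances from the counit from below by constructing diffuse probability measures with bounded L. For Theorem A we place such measures on finite subgroups of a graphical small cancellation group, in such a way that one Nielsen move removes the obstruction.

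Throughout, ≲ and O(·) hide constants that depend only on the group, the generating set and other data fixed once and for all.

## 2. Three criteria

By Rieffel's criterion [OR, Proposition 1.3], (Γ,S) is metric if and only if

$$\mathcal B=\{\lambda(f): f(e)=0,\ L(f)\le 1\}$$

is totally bounded in operator norm. Let τ(λ(f)) = f(e) be the trace. If Γ is amenable, the counit ε(λ(f)) = Σ_g f(g) is a state.

The first lemma is the scalar case of [AKK, Propositions 3.5 and 4.7].

**Lemma 2.1.** *Let Γ be amenable and let φ be a state, viewed as a function on Γ. Then ‖λ(f) − λ(φf)‖ ≤ ρ(φ,ε)L(f). In particular, diam(Γ,S) ≤ 2ρ(τ,ε).*

*Proof.* For unit vectors ξ, η put ψ(g) = ⟨η,λ(g)ξ⟩. The kernel ψ(yx⁻¹) = ⟨λ(y⁻¹)η, λ(x⁻¹)ξ⟩ is a contractive Schur multiplier, so L(ψf) ≤ L(f). Moreover,

$$\langle\eta,(\lambda(f)-\lambda(\varphi f))\xi\rangle=(\varepsilon-\varphi)(\lambda(\psi f)).$$

This gives the inequality. For φ = τ it reads ‖λ(f) − f(e)1‖ ≤ ρ(τ,ε)L(f), which bounds the diameter. ∎

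**Lemma 2.2.** *Let μ_n be finitely supported probability measures on Γ, each supported in an amenable subgroup. If ‖μ_n‖₂ → 0 and sup L(μ_n) < ∞, then (Γ,S) is not metric.*

*Proof.* The counit of the subgroup shows that ‖λ(μ_n)‖ = 1. So the operators T_n = λ(μ_n) − μ_n(e)1 lie in a fixed multiple of 𝓑, with ‖T_n‖ → 1 and T_nδ_e → 0. Since δ_e is separating for C\*_r(Γ), no subsequence converges in norm. ∎

Let P_m be the projection onto the sphere of radius m. The next lemma adapts the argument of [OR] to allow a sublinear loss.

**Lemma 2.3.** *Suppose that 0 ≤ α < 1 and that*

$$\|P_m\lambda(f)P_{m'}\|\lesssim R^{\alpha}\|f\|_2$$

*for all m, m′, all R ≥ 1, and all f supported in the ball of radius R. Then Γ has rapid decay and (Γ,S) is metric.*

*Proof.* Put T^{(j)} = Σ_m P_{m+j}TP_m. Its norm is sup_m ‖P_{m+j}TP_m‖. Summing over |j| ≤ R gives rapid decay.

Let T = λ(f) ∈ 𝓑. Then

$$T-\sum_{|j|\le J}T^{(j)}=\frac1{2\pi}\int_0^{2\pi}\Big(\sum_{|j|>J}\frac{e^{-ijt}}{j}\Big)e^{itD}[D,T]e^{-itD}\,dt .$$

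By Cauchy–Schwarz, this has norm at most (2/J)^{1/2}.

Also ‖ℓf‖₂ = ‖[D,T]δ_e‖ ≤ 1. So the restriction f_i of f to {2^i < ℓ ≤ 2^{i+1}} satisfies ‖λ(f_i)^{(j)}‖ ≲ 2^{−(1−α)i}. For fixed J, the sum Σ_{|j|≤J} T^{(j)} is therefore approximated, uniformly on 𝓑, by restricting f to a large ball. These approximants form a bounded subset of a finite-dimensional space. Hence 𝓑 is totally bounded. ∎

## 3. Proof of Theorem B

Write elements as (v,n), where v ⊂ ℤ is the finite set of lit lamps. The product is (u,k)(v,n) = (u △ (v+k), k+n).

### The generating set {a,t}

The length of (v,n) is |v| plus the length of a shortest walk from 0 to n that visits v. Thus

$$\ell(v,n)=|v|+2\operatorname{diam}(v\cup\{0,n\})-|n|.$$

Put Q(v,n) = |v| and h(v,n) = n. Let z_± = ({−2N,2N}, ±N). On any fixed finite subset of Γ, for N large,

$$\ell(xz_\pm)=Q(x)\mp h(x)+7N+2 .$$

Right translations commute with λ(f). So every finite compression of [Q ∓ h, λ(f)] is unitarily equivalent to a compression of [D,λ(f)]. Taking the half-sum and half-difference gives

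$$\|[Q,\lambda(f)]\|\le L(f),\qquad \|[h,\lambda(f)]\|\le L(f).$$

Let U_θ = exp(i(πQ/2 + θh)). Let ξ be the ℓ²-normalised indicator of the Følner set

$$F_R=\{(v,n): |n|\le R,\ v\subset[n-2R,n+2R]\}.$$

Integrating the commutator bounds gives

$$|\langle U_\theta\xi,\lambda(f)U_\theta\xi\rangle-\langle\xi,\lambda(f)\xi\rangle|\le(\pi/2+|\theta|)L(f).\tag{3.1}$$

Fix g = (u,k) and take R large. For x = (v,n) ∈ F_R, we have gx ∈ F_R exactly when |n+k| ≤ R. For such n and uniformly random v, the difference Q(gx) − Q(x) is a sum of |u| independent random signs. Since cos(π/2) = 0,

$$\langle U_\theta\xi,\lambda(g)U_\theta\xi\rangle=\Big(1-\frac{|k|}{2R+1}\Big)e^{-ik\theta}\,\mathbf 1_{u=\emptyset}.$$

The average of this over θ ∈ [−π,π] is τ(λ(g)), while ⟨ξ,λ(g)ξ⟩ → 1 as R → ∞. Averaging (3.1) gives ρ(τ,ε) ≤ π. By Lemma 2.1, the diameter is at most 2π.

### The generating set {at,t}

Now lamp i can be switched at no cost while crossing the edge [i,i+1]. Hence ℓ(v,n) = 2(M − m) − |n|, where

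$$M=\max(\{0,n\}\cup(v+1)),\qquad m=\min(\{0,n\}\cup v).$$

Let A_k be the subgroup generated by the lamps 0,…,k−1. Let μ_k be its uniform probability measure, so that p_k = λ(μ_k) is a projection. Left multiplication by A_k preserves m and n, so [D,p_k] = 2[M,p_k].

Let E_i be the projection onto {M = i}. For 0 ≤ i ≤ k, the condition M = i forces the lamps i,…,k−1 to be off. It therefore holds on at most a fraction 2^{i−k} of each coset A_kx, and so ‖E_ip_k‖ ≤ 2^{(i−k)/2}. If M(x) > k, then M is constant on A_kx. So E_ip_kE_j = 0 when i ≠ j and max(i,j) > k.

For f_K = μ_1 + … + μ_K we obtain

$$\|E_i[M,\lambda(f_K)]E_j\|\le|i-j|\sum_{k\ge\max(i,j)}2^{(i+j)/2-k}=2|i-j|\,2^{-|i-j|/2}.$$

Summing over the diagonals gives L(f_K) ≤ 8 Σ_{d≥1} d·2^{−d/2} < 66. On the other hand, (ε − τ)(λ(f_K)) ≥ K − 1. Thus ρ(τ,ε) = ∞. ∎

## 4. Proof of Theorem C

Fix any finite generating set. Let Γ = A ⋊ ⟨t⟩ be as in part 1 or 2, and define the height of an element by h(vtⁿ) = n.

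**Lemma 4.1.** *After possibly replacing t by t⁻¹, there are a field 𝕜 with an absolute value, an element θ ∈ 𝕜 with |θ| > 1, and a nonzero additive map χ: A → 𝕜 with χ(tvt⁻¹) = θχ(v), such that the following holds. Put χ(vtⁿ) = χ(v). If a geodesic from e to x has maximal height M, then |χ(x)| ≲ |θ|^M.*

*Proof.* For any such χ and any word x = s_1⋯s_k whose prefixes have heights h_0,…,h_k, we have

$$\chi(x)=\sum_i\theta^{h_{i-1}}\chi(s_i).\tag{4.1}$$

*Part 1.* The group A is a finitely generated module over 𝓡 = ℤ[T^{±1}]. In a prime filtration of A, some quotient 𝓡/𝔭 is not finitely generated as a group. Let 𝕜 be its fraction field and θ the image of T. Since 𝔭 is in the support of A, we have A ⊗_𝓡 𝕜 ≠ 0. This provides χ.

Either θ is transcendental over the prime field, or it is an algebraic number that is not a unit. In both cases |θ| ≠ 1 for some non-archimedean absolute value on 𝕜, and we may assume |θ| > 1. Now apply the ultrametric inequality to (4.1).

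*Part 2.* Take 𝕜 = ℂ, and let χ be a left eigenvector of B with eigenvalue θ, where |θ| > 1.

We use the standard estimate ℓ(v) ≲ log(2+‖v‖) on ℤ^d. To see it, write v = v_+ + v_− along the expanding and contracting subspaces. Let y_j be a lattice point nearest to B^{−j}v_+. The differences y_j − By_{j+1} are bounded, and y_j = 0 after O(log(2+‖v‖)) steps. So ℓ(y_0) ≲ log(2+‖v‖). Treat v_− in the same way, using B⁻¹.

Let N_J be the number of vertices of the geodesic that have height at least M − J. By (4.1), it suffices to prove N_J ≲ 1 + J.

Let σ be the largest height change of a generator. Fix J ≥ σ and put H = M − J. The vertices of height at least H form r maximal runs. Every run except possibly the first begins at height below H + σ, so

$$r-1\le N_J-N_{J-\sigma}.$$

Write the subword from the start of the first run to the end of the last as w = u_1w_1u_2⋯w_{r−1}u_r, where the u_i span the runs. Then ℓ(w) = N_J − r + Σ|w_i|.

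For a subword y that runs from height p to height q, put ỹ = t^{p−H} y t^{H−q} ∈ A. This operation is multiplicative on consecutive subwords. Since A is abelian,

$$\tilde w=\prod\tilde u_i\cdot\prod\tilde w_i .$$

Each w_i starts and ends within σ of height H, so ℓ(w̃_i) ≤ |w_i| + O(1). The vector ∏ũ_i has norm at most N_J e^{O(1+J)}, hence length O(1 + J + log N_J). Also ℓ(w) ≤ ℓ(w̃) + O(J). Comparing these bounds gives N_J ≲ 1 + J + r + log N_J.

Absorbing the logarithm, we find a constant C > 1 with N_J ≤ C(1 + J + N_J − N_{J−σ}). Equivalently,

$$N_{J-\sigma}\le(1-1/C)N_J+1+J .$$

For a fixed geodesic the sequence N_J is bounded. Iterating the inequality towards J = ∞ therefore gives N_J ≲ 1 + J. ∎

### Parts 1 and 2

Rescale χ so that χ(a) = 1 for some a ∈ A. Choose an integer r with Λ = |θ|^r ≥ 4, and put

$$b_i=t^{ri}at^{-ri},\qquad \nu(x)=\max(0,\log_\Lambda|\chi(x)|).$$

If c_j ∈ {0,±1} and c_i ≠ 0, then

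$$\tfrac23\Lambda^i\le\Big|\sum_{0\le j\le i}c_j\chi(b_j)\Big|\le\tfrac43\Lambda^i.\tag{4.2}$$

Let μ_n be the uniform probability measure on

$$G_n=\{b_ib_{i-u}b_{i-w}:\ n<i\le n+n^2,\ 1\le u<w\le n\}.$$

Call i the *level* of such an element. By (4.2) these elements are distinct, so |G_n| ≍ n⁴. By Lemma 2.2, it suffices to bound L(μ_n).

Let g ∈ G_n have level i, and let y = gx. We claim that

$$|\ell(y)-\ell(x)|\lesssim 1+\big(i-\min(\nu(x),\nu(y))\big)_+ .\tag{4.3}$$

The proof is an insertion argument, as in [Kl]. By Lemma 4.1, for each 0 ≤ j ≤ i a geodesic word for x has a prefix w with |h(w) − rj| ≲ 1 + (i − ν(x))_+. Insert t^{rj−h(w)} a t^{h(w)−rj} after w. Since A is abelian, this multiplies x on the left by b_j. Three such insertions bound ℓ(y) − ℓ(x). The same argument for x = g⁻¹y bounds ℓ(x) − ℓ(y), which proves (4.3).

Split the entries of [D,λ(μ_n)] into three matrices according to ν₀ = min(ν(x),ν(y)).

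*Case ν₀ ≥ i.* The entries are O(1/|G_n|), and there are at most |G_n| in each row and column. The norm is O(1) by the Schur test.

*Case i − n − 1 ≤ ν₀ < i.* The entries are O(n/|G_n|). Since χ(y) = χ(g) + χ(x), (4.2) shows that both ν(x) and ν(y) lie in [i−n−1, i+1]. So each row and column involves O(n) levels, each with |G_n|/n² elements. The Schur test again gives O(1).

*Case ν₀ < i − n − 1.* Consider first the entries with ν(x) < i − n − 1. There is at most one in each row y. Indeed, suppose that g ≠ g′ give two, with levels i ≥ i′. Then

$$|\chi(g)-\chi(g')|<2\Lambda^{i-n-1}\le\tfrac12\Lambda^{i-n}.$$

But the largest index at which g and g′ differ is at least i − n, which contradicts (4.2).

The columns are therefore orthogonal. Each has at most |G_n| entries, of size O(n²/|G_n|). So the norm is O(n²/|G_n|^{1/2}) = O(1). The remaining entries have ν(y) < i − n − 1, and the same argument applies with rows and columns exchanged. ∎

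### Part 3

Let d be a word metric on H, and let V be the ball of radius n about e. Let a_k be the lamp at k, and let μ_n be uniform on {a_k : k ∈ V}.

Suppose that lamp k ∈ V is lit in y. Let r_k be the distance from k to the set consisting of e and the other lit lamps of y. Every word passes within bounded distance of each lamp that it lights. So insertion gives |ℓ(y) − ℓ(a_ky)| ≲ 1 + r_k.

For each such k, move a distance ⌊r_k/5⌋ from k along a geodesic towards e, and take the ball of radius ⌊r_k/5⌋ about that point. These balls are disjoint and lie in V. The growth assumption gives Σ_k (1+r_k)² ≲ |V|.

Write [D,λ(μ_n)] = T − T\*, where T consists of the entries (y,a_ky) with k lit in y. By Cauchy–Schwarz,

$$|T\xi(y)|^2\lesssim|V|^{-1}\sum_{k\in V}|\xi(a_ky)|^2 .$$

Thus ‖T‖ ≲ 1, and Lemma 2.2 applies. ∎

## 5. The group of Theorem A

### 5.1 Construction

Put

$$N_n=\lfloor2^{n/2}/n\rfloor,\qquad q_n=2^{n+1}+1,\qquad s_n=2n+1+(2n+2)N_n .$$

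Then s_n ≍ 2^{n/2}, q_n ≍ s_n², and 2ⁿ/N_n ≲ ns_n. We use all n ≥ n₀, where n₀ ≥ 7 is so large that N_n ≤ s_n/100 and 100n ≤ s_n^{1/4} for these n.

Fix n and write N = N_n. Let u_1,…,u_{2ⁿ} be the positive words of length n in a, b. Choose distinct positive *code words* v_{j,i} of length 2n+1 in a, b, for 1 ≤ j ≤ 2ⁿ and 1 ≤ i ≤ N. Define

$$m_j=\zeta_{j,0}\,v_{j,1}\,\zeta_{j,1}\cdots v_{j,N}\,\zeta_{j,N},\qquad w_j=u_jm_ju_j,$$

where ζ_{j,i} = z if i < (j mod N), and ζ_{j,i} = c otherwise. Each w_j has length s_n.

Build a labelled graph Θ_n as follows. Start with vertices k ∈ ℤ/q_n, called *hubs*. For every k and j, join k to k+j by a directed path labelled w_j, called a *strand*. Any two hubs are joined by exactly one strand.

At each hub k, fold the initial segments u_j of the outgoing strands into a binary tree. Fold the terminal segments u_j of the incoming strands into a second binary tree. Their union is a tree T_k with root k and 2^{n+1} leaves, all at depth n. The middle part m_j of a strand is its *corridor*.

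Let Θ be the disjoint union of the Θ_n, and put

$$\Gamma=\langle a,b,c,z\mid\text{labels of simple closed paths in }\Theta\rangle .$$

Let z′ = c⁻¹z. Replacing every z-edge of Θ by a path labelled cz′ gives a graph Θ′ that presents Γ over S′.

In Θ_n, all strands have length s_n. In Θ′_n, the strand w_j has length s_n + (j mod N_n). This is the only difference that we use. **The rest of Section 5 applies to both presentations**, with X denoting the Cayley graph and d its left-invariant metric.

### 5.2 Small cancellation

The labelling is reduced, meaning that paths without backtracking read freely reduced words. A *piece* is a path whose label can be read in two places that are not related by a label-preserving automorphism of the graph.

*A path of length at least 7n without backtracking in the n-th component is not a piece.* To see this, call c, z, z′ *markers*. The path contains a code word with a marker on each side, since otherwise its length would be at most 6n+6. In any component, a directed path in a, b between two consecutive markers is either a code word or has even length. The code word therefore determines n, j and i. So it determines the position of the path up to a rotation of the hubs.

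Every cycle in the n-th component has length at least 3(s_n − 2n). So the graph satisfies the condition Gr′(1/6): a piece on a simple cycle is shorter than one sixth of that cycle. We use two standard consequences.

* Every label-preserving map from a component to X is an isometric embedding with convex image [GS, Lemma 2.15].
* Every word representing e bounds a van Kampen diagram whose faces read simple cycles of the graph and whose interior arcs are pieces ([Gr, Lemma 2.13]; see [GS, §2.3]).

Call an embedded copy Y ⊂ X of the n-th component a *relator of scale n*. Its stabiliser in Γ acts simply transitively on its hubs, which are its only vertices of degree four. Distinct relators share no geodesic of length 7n, where n is the scale of either one. From now on, *cycle* means a simple cycle in a relator.

A geodesic γ that meets a relator of scale n meets it in an interval. Call this interval *substantial* if its length is at least s_n^{1/4}.

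**Lemma 5.1.** *Each vertex of γ lies in substantial intervals of at most two relators. Consequently, O(1 + W/u) relators have a substantial interval of length at least u that meets a given subpath of length W.*

*Proof.* Among three intervals with a common point, one is covered by the other two. If its relator has scale n, its length is then less than 14n < s_n^{1/4}. For the second statement, count vertices in the subpath enlarged by u at each end. ∎

### 5.3 Geometry of one relator

Let Y have scale n, and write s = s_n. Its strands have lengths in [s, 1.01s], so diam Y ≤ 2.02s. Any two vertices of the trees T_k are within 1.01s + 2n of each other. So *a geodesic in Y traverses at most one full corridor*. In particular, strands and simple paths in the trees are geodesics.

Call a cycle Π *long for* a geodesic γ if at least 0.49|Π| of its edges lie on γ. Its relator then meets γ in an interval of length at least s.

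**Lemma 5.2.**

(a) *Only O(1) cycles of Y are long for a given geodesic γ. Each has three or four corridors.*

(b) *For p ∈ Y, each strand of Y has O(1) vertices at any given distance from p.*

*Proof.* (a) We have 0.49|Π| ≤ 2.02s, so Π has three or four corridors. We claim that every tree visited by Π is adjacent to a corridor of Π that shares an edge with γ.

Suppose not. If Π has three corridors, then γ shares at most 1.01s + 6n edges with Π, which is too few. If Π has four, then two adjacent corridors contain at least 1.94s edges of γ. They then contain two vertices at distance at least 1.94s. This is impossible, because two adjacent corridors lie on a closed path of length at most 3.03s.

The geodesic γ shares edges with at most three corridors of Y. So there are at most six candidate trees. A cycle is determined by its cyclic sequence of trees.

(b) Let σ be the given strand. Fix a strand through p, with hubs α₁ and α₂. A geodesic from p to a vertex of σ first meets σ either at p or in one of the two end trees T_k of σ. In the latter case it starts in T_k, or it enters T_k through a corridor leading to T_{α₁} or T_{α₂}. The point at which it starts or enters determines its first vertex on σ. So there are O(1) possible first vertices. Since σ is a geodesic, (b) follows. ∎

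### 5.4 Triangles and entry points

A geodesic triangle that is a simple closed curve bounds a diagram Δ as in §5.2, homeomorphic to a disc. We identify the boundary of each face with its image cycle in X.

**Lemma 5.3.** *A face Π of scale n has fewer than 63n interior edges. It has at most |Π|/2 edges on each side of the triangle.*

*Proof.* The second claim holds because the sides are geodesics. For the first, we may assume that there are at least two faces. Suppress vertices of degree two, and let e(Π) and i(Π) count the exterior and interior arcs of Π. Euler's formula gives Strebel's inequality [St]

$$\sum_\Pi\big(6-2e(\Pi)-i(\Pi)\big)\ge6 .$$

We always have i ≥ e, and i ≥ 7 if e = 0. So a positive term has e = 1 and 1 ≤ i ≤ 3, and is at most 3. The exterior arc of such a face is longer than |Π|/2, so it contains a corner of the triangle in its interior.

There are therefore at most three positive terms, and every term is at least −3. Thus every face has at most nine interior arcs, each shorter than 7n. ∎

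Let 𝓔(x,Y) be the set of *entry points* of x in a relator Y. These are the vertices p ∈ Y such that some geodesic from x to p meets Y only at p. For v ∈ Y,

$$d(x,v)=\min_{p\in\mathcal E(x,Y)}\big(d(x,p)+d(p,v)\big).\tag{5.1}$$

**Lemma 5.4.** *We have |𝓔(x,Y)| = O(1), and d(x,p) ≤ 2d(x,Y) for every p ∈ 𝓔(x,Y).*

*Proof.* Let p ≠ p′ be entry points, with geodesics γ and γ′. The parts of γ and γ′ after their last common vertex, together with a geodesic β ⊂ Y from p to p′, form a simple triangle.

By Lemma 5.3, each face has edges on at least two sides. Its relator is therefore different from Y. So a face Π of scale n has fewer than 7n edges on β, and at least |Π|/2 − 70n edges on each of γ and γ′. It is long for both.

The faces containing the last edges of γ and γ′ coincide. Otherwise, since each has edges on both γ and γ′, they would contain disjoint arcs whose endpoints alternate on the boundary of the disc.

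Call this face Π, and let n be its scale. The points p and p′ lie in two distinct convex relators, so d(p,p′) < 7n ≤ d(x,p′). Taking p′ to be a nearest point of Y to x proves the second assertion.

Now fix p and γ. By Lemmas 5.1 and 5.2(a), there are O(1) possibilities for Π. Each is a union of at most eight geodesics, and each of these meets the convex set Y in a subpath. The last edge of γ′ lies on Π and not in Y, so p′ is an endpoint of one of these subpaths. This leaves O(1) possibilities for p′. ∎

Combining (5.1) with Lemmas 5.2(b) and 5.4 gives the following.

**Corollary 5.5.** *For every x ∈ X, a cycle with at most four corridors has O(1) vertices at any given distance from x.*

## 6. The pair (Γ,S) is not metric

Here all strands of scale n have length s = s_n. Let Y be the relator of scale n with a hub at e. Its hubs form its stabiliser K_n, a subgroup of order q_n. Let μ_n be the uniform probability measure on K_n.

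On each ℓ²(K_nx), the operator λ(μ_n) is the projection onto the constants. The norm of its commutator with D is therefore the standard deviation of ℓ on K_nx. (This variance formula is also used in [AK].) Since ℓ(kx) = d(k⁻¹,x),

$$L(\mu_n)^2=\sup_{x\in\Gamma}\operatorname{Var}_{k\in K_n}d(x,k).$$

We use the inequality |min F_i − min c_i|² ≤ Σ|F_i − c_i|². By (5.1) and Lemma 5.4, it reduces the problem to bounding the variance when x = p lies in Y.

Let p lie on a strand with hubs α₁ and α₂. For every other hub k, a geodesic from p to k traverses exactly one full corridor, from some T_α with α ∈ {α₁,α₂} to T_k. All corridors have the same length. So d(p,k) is the minimum of at most two functions of the form

$$\text{constant}+d(p_\alpha,l_\alpha(k)).$$

Here p_α ∈ T_α does not depend on k, and l_α(k) is the leaf of T_α leading to k.

Such a function equals a constant minus 2b(k), where b(k) is the length of the common initial segment of the paths from α to p_α and to l_α(k). The proportion of leaves with b ≥ j is at most 2^{−j}. So b has bounded second moment.

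The two exceptional hubs contribute O(s²/q_n) = O(1) to the variance. Hence L(μ_n) = O(1). Since ‖μ_n‖₂ = q_n^{−1/2} → 0, Lemma 2.2 shows that (Γ,S) is not metric.

## 7. The pair (Γ,S′) is metric

From now on X is the Cayley graph for S′. By Lemma 2.3, the following estimate completes the proof of Theorem A, including rapid decay.

**Proposition 7.1.** *If f is supported in the ball of radius R ≥ 1, then for all m, m′,*

$$\|P_m\lambda(f)P_{m'}\|\lesssim R^{7/8}\log(2R)\,\|f\|_2 .$$

### 7.1 Three counting lemmas

The first lemma is where the unequal strand lengths are used.

**Lemma 7.2.** *Let Y have scale n, and let p, p′ ∈ Y. The function κ ↦ d(p,κp′) on Stab(Y) takes each value O(n²s_n) times.*

*Proof.* Let p and p′ lie on strands with hubs α₁, α₂ and β₁, β₂ respectively. Discard the at most four κ for which some κβ_j equals some α_i. For every other κ, a geodesic from p to κp′ traverses exactly one full corridor. So for some i, j,

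$$d(p,\kappa p')=d(p,\alpha_i)+d(\alpha_i,\kappa\beta_j)+d(\beta_j,p')+O(n).$$

As κ varies, the middle term runs through the lengths of distinct strands at α_i. Each length occurs O(2ⁿ/N_n) = O(ns_n) times. ∎

Fix R and put ω = R^{1/4}. Call a cycle Π of scale n *small* if s_n ≤ 100R, and *large* otherwise. Call it *tight for* γ if it is small and has at least |Π|/2 − 2s_n^{1/4} edges on γ. Tight cycles are long. Let 𝒩(γ) consist of the vertices of γ and of all cycles that are tight for γ.

**Lemma 7.3.** *Let γ be a geodesic from x to y.*

(a) *If v ∈ 𝒩(γ), then d(x,v) + d(v,y) = d(x,y) + O(ω).*

(b) *For W ≥ ω, there are O(W) vertices v ∈ 𝒩(γ) with d(x,v) in a given interval of length W.*

*Proof.* Both claims are clear for vertices of γ. Let v lie on a tight cycle Π, and let p and p′ be the first and last vertices of γ on Π. Then d(p,p′) ≥ |Π|/2 − O(ω). So both arcs of Π between p and p′ have length at most d(p,p′) + O(ω). This gives (a), and also

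$$d(x,p)-O(\omega)\le d(x,v)\le d(x,p')+O(\omega).$$

In (b), the interval of the relator of Π therefore meets a fixed subpath of γ of length O(W). We apply Lemmas 5.1 and 5.2(a). The intervals of length at most W have total length O(W), and each accounts for a number of vertices at most proportional to its length. There are O(1) longer intervals, and each accounts for O(W) vertices by Corollary 5.5. ∎

The last lemma is the counting argument behind centroid methods for rapid decay; see [Sa].

**Lemma 7.4.** *Assign a "centre" to each pair in a set Ω ⊂ Γ×Γ. Suppose that:*

* *each x occurs as a first coordinate with at most A centres;*
* *each y occurs as a second coordinate with at most B centres;*
* *at most M pairs have a given centre and a given value of x⁻¹y.*

*Then the matrix f(x⁻¹y)1_Ω(x,y) has norm at most (ABM)^{1/2}‖f‖₂. If instead Ω is divided into J classes according to the value of d(x,y), and each class satisfies these hypotheses, the norm is at most (JABM)^{1/2}‖f‖₂.*

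*Proof.* The entries with a given centre o form a matrix of Hilbert–Schmidt norm at most M^{1/2}‖f‖₂. Let η_o and ξ_o be the restrictions of test vectors η and ξ to its rows and columns. Then

$$\sum_o\|\eta_o\|\|\xi_o\|\le(AB)^{1/2}\|\eta\|\|\xi\|,$$

which gives the first bound. Different classes use disjoint parts of f, so Cauchy–Schwarz gives the second. ∎

### 7.2 Proof of Proposition 7.1

After inverting the indices, P_mλ(f)P_{m′} is the matrix f(x⁻¹y) on the pairs with

$$d(e,x)=m,\qquad d(e,y)=m',\qquad r:=d(x,y)\le R .$$

Choose a geodesic γ_g from e to each g ∈ Γ, and put γ_{xy} = x·γ_{x⁻¹y}. Consider the triangle with sides γ_x, γ_y, γ_{xy}.

Let e′ be the last common vertex of γ_x and γ_y. Let x′ be the first vertex of [e′,x] ⊂ γ_x that lies on γ_{xy}. Let y′ be the first vertex of [e′,y] ⊂ γ_y that lies on [x′,y] ⊂ γ_{xy}. If two of these vertices coincide, the three sides have a common vertex. Otherwise they span a simple triangle, and we choose a diagram Δ for it.

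Call a small face of scale n *fat* if it has at least s_n^{1/4} edges on every side. Lemma 5.3 gives three facts.

* A fat face has at least s_n/2 edges on each of two sides.
* A small face that is not fat is tight for two sides.
* A large face is long for both γ_x and γ_y, since it has at most R < s_n/100 edges on γ_{xy}.

We divide the pairs (x,y) into three types and bound each matrix by Lemma 7.4.

**Type 1: some vertex v lies in 𝒩(γ_x) ∩ 𝒩(γ_y) ∩ 𝒩(γ_{xy}).** Take v as the centre, and divide the pairs into J = O(R) classes by the value of r. By Lemma 7.3(a),

$$d(x,v)=\tfrac12(r+m-m')+O(\omega),\qquad d(y,v)=\tfrac12(r+m'-m)+O(\omega).\tag{7.1}$$

Lemma 7.3(b) gives A, B ≲ ω. Given v and g = x⁻¹y, it also gives O(ω) possibilities for x⁻¹v ∈ 𝒩(γ_g). So M ≲ ω, and the norm is

$$O\big((R\omega^3)^{1/2}\big)\|f\|_2=O(R^{7/8})\|f\|_2 .$$

**Type 2: the pair is not of type 1, and Δ has a fat face.** Choose one, and take its relator Y as the centre. Treat separately each scale n and each of the three choices of two sides carrying at least s/2 edges, where s = s_n ≤ 100R. Divide the values of r into J = O(R/s) intervals of length s.

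The relator Y has diameter O(s) and meets all three sides. So (7.1) holds for every v ∈ Y, with O(s) in place of O(ω). Within a class, Y therefore meets each side in a prescribed subpath of length O(s).

By Lemma 5.1, each of the two chosen sides allows O(1) relators, and the third side allows O(s^{3/4}). These counts bound A, B, and the number of possibilities for Y′ = x⁻¹Y given g = x⁻¹y. The product of the three counts is O(s^{3/4}).

Given Y and Y′, the possible x lie in a coset Stab(Y)x₀. Write x = κx₀. Since γ_x meets Y,

$$m=d(e,p)+d(p,\kappa p')+d(p',x_0)$$

for some p ∈ 𝓔(e,Y) and p′ ∈ 𝓔(x₀,Y). By Lemmas 5.4 and 7.2, there are O(n²s) possibilities for κ.

Hence ABM ≲ n²s^{7/4}, and scale n contributes O(n s_n^{3/8}R^{1/2})‖f‖₂. The s_n grow geometrically. Summing over s_n ≤ 100R gives

$$O\big(R^{7/8}\log(2R)\big)\|f\|_2 .$$

**Type 3: all remaining pairs.** Here Δ exists, and every small face is tight for two sides. Let F_x ⊂ Δ be the union of the corner x′ and the closed faces that are tight for both γ_x and γ_{xy}. Define F_y and F_e in the same way at the other two corners.

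These three nonempty closed sets, together with the large faces, cover Δ. The three sets are pairwise disjoint, because the pair is not of type 1. Since Δ is connected, F_x meets a large face Π at a vertex v. Take the cycle Π as the centre. We have

$$v\in\Pi\cap\mathcal N(\gamma_x)\cap\mathcal N(\gamma_{xy}).$$

In particular, Π is within O(R) of both x and y. Its relator meets γ_x in a substantial interval of length greater than R. One endpoint of this interval is an entry point of x, so by Lemma 5.4 it is within O(R) of x. Lemmas 5.1 and 5.2(a) give A = O(1). In the same way, B = O(1).

Now fix Π and g = x⁻¹y. By Lemma 7.3, there are O(R) possibilities for x⁻¹v ∈ 𝒩(γ_g). Each determines d(x,v). Since v ∈ 𝒩(γ_x), we have d(e,v) = m − d(x,v) + O(ω). Corollary 5.5 then leaves O(ω) possibilities for v ∈ Π. The elements v and x⁻¹v determine x, so M ≲ Rω. The norm is O(R^{5/8})‖f‖₂.

Adding the three bounds proves Proposition 7.1, and with it Theorem A. ∎

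## References

[AK] A. Austad, D. Kyed, *Cartesian products of groups as quantum metric spaces*, arXiv:2611.18178.

[AKK] A. Austad, J. Kaad, D. Kyed, *Quantum metrics on crossed products with groups of polynomial growth*, Trans. Amer. Math. Soc. 378 (2025), 1939–1973; arXiv:2312.12220.

[Co] A. Connes, *Compact metric spaces, Fredholm modules, and hyperfiniteness*, Ergodic Theory Dynam. Systems 9 (1989), 207–220.

[CR] M. Christ, M. A. Rieffel, *Nilpotent group C\*-algebras as compact quantum metric spaces*, Canad. Math. Bull. 60 (2017), 77–94.

[Gr] D. Gruber, *Groups with graphical C(6) and C(7) small cancellation presentations*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1210.0178.

[GS] D. Gruber, A. Sisto, *Infinitely presented graphical small cancellation groups are acylindrically hyperbolic*, Ann. Inst. Fourier 68 (2018); arXiv:1408.4488.

[Kl] M. Klisse, *Word-length spectral triples of (ℤ/2ℤ) ≀ 𝔽_d are not metric*, arXiv:2608.12080.

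[OR] N. Ozawa, M. A. Rieffel, *Hyperbolic group C\*-algebras and free-product C\*-algebras as compact quantum metric spaces*, Canad. J. Math. 57 (2005), 1056–1079.

[Ri] M. A. Rieffel, *Group C\*-algebras as compact quantum metric spaces*, Doc. Math. 7 (2002), 605–651.

[Sa] M. Sapir, *The rapid decay property and centroids in groups*, J. Topol. Anal. 7 (2015).

[St] R. Strebel, *Small cancellation groups*, appendix to *Sur les groupes hyperboliques d'après Mikhael Gromov*, Progr. Math. 83, Birkhäuser, 1990.
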